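# Topological Percolation on Hyperbolic Simplicial Complexes of Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional simplicial complex can be damaged at the level of any of its faces, which gives rise to $2d$ percolation problems. On the hyperbolic complex with $d=3$, Bianconi and Ziff found by numerical finite-size analysis that triangle percolation has a Berezinskii-Kosterlitz-Thouless (BKT) transition. Here we treat all $2d$ problems rigorously for every $d\ge3$, and show that the type of transition is set by the codimension $c$ of the damaged faces. For $c=1$ the transition is of infinite order in every dimension, and its threshold is asymptotic to $(2ed)^{-1/2}$. For $d=3$ we prove the BKT law with exponent exactly $1/2$, an explicit constant and no power-law prefactor. For $c\geq2$ the threshold is zero. The order parameter is $(2/d)^{1/(2p)}$ up to powers of $p$ when $c=2$. When $c\ge3$, a case absent in three dimensions, it is of order $p^\beta$ with $\beta=1+2\ln(d/c)/\ln(c-1)$.

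## I. Introduction

Simplicial complexes describe systems whose units interact in groups, and they provide discrete models of hyperbolic geometry. Percolation in such geometries typically has two thresholds [1]. Unbounded clusters appear at a lower threshold $p^l$, and an extensive cluster appears at an upper threshold $p^u$. The second transition can be unusual. On the Farey graph, for instance, it is discontinuous [2].

Bianconi and Ziff [3] introduced topological percolation, in which faces of any dimension may be removed, and analyzed it on hyperbolic complexes with $d=2$ and $d=3$. Their central finding concerns triangle percolation in $d=3$. By iterating exact recursions they located $p^u=0.307981\ldots$ and fitted the order parameter to a BKT form with exponent $\sigma=0.50$.

Similar singularities occur on other hierarchical networks [4,5]. Nogawa [6] traced them to a saddle-node bifurcation of the renormalization group (RG) map, using a continuum flow in one variable. Subsequent RG studies classified link percolation on two-dimensional manifolds, branching complexes and pseudofractal complexes [7–9], and found a BKT-type transition in site percolation on the diamond lattice [10]. A zero threshold with an order parameter exponentially small in $1/p$ is known for link percolation on the pseudofractal and planar Apollonian networks [11,12]. Rigorous results are available for infinite-order transitions in growing random graphs [13] and, recently, for Bernoulli percolation on hierarchical lattices [14,15].

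To our knowledge the BKT law of Ref. [3] has not been proved, and face percolation on these complexes has not been solved for any $d\ge4$. The obstacle is that the RG map acts on probability laws on set partitions, so its number of variables grows rapidly with $d$. Here we avoid writing the map down, and work with its monotonicity and with bounds on paths. This gives the type of transition for all $2d$ problems in every dimension $d\ge3$.

The paper is organized as follows. Sections II and III define the problems and the complexes, and Sec. IV states the results. Section V treats codimension one, Sec. VI higher codimension, and Sec. VII the remaining problems. Section VIII compares the regimes and Sec. IX concludes.

## II. Topological percolation in arbitrary dimension

A $k$-face is a face with $k+1$ nodes. We fix $1\le k\le d$ and put $c=d-k$. We call the $(k-1)$-faces *sites* and the $(d-1)$-faces *facets*. Each $k$ gives two problems [3].

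- *$k$-face percolation.* Each $k$-face is independently open with probability $p=1-q$. Two sites are joined when they lie in a common open $k$-face.
- *Upper percolation.* All $k$-faces are kept, and each site is independently intact with probability $p$. Connections may pass only through intact sites.

We use two standard inequalities [16]. Harris' inequality states that increasing events are positively correlated, and so are decreasing events. The van den Berg-Kesten (BK) inequality states that the probability that increasing events occur on disjoint sets of open faces is at most the product of their probabilities.

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $K$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $d$, except in (A5).

## III. The hyperbolic simplicial complexes

Generation $0$ is one facet, with its nodes in positions $1,\dots,d$. At generation $n\ge1$, a $d$-simplex with one new node is attached to every facet of generation $n-1$. This is the Apollonian simplicial complex [17], and for $d=3$ it is the manifold of Ref. [3]. We assume $d\ge3$.

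Each facet has $d$ *children*, child $i$ being obtained by putting the new node in position $i$. Facets are thus labeled by words in $1,\dots,d$. A face with $j$ nodes passes from a facet to exactly $d-j$ of its children.

A *cell* of height $n$ consists of a facet, called its *base*, and $n$ generations of descendants. It meets the rest of the complex only in its base. The sites of the base are its *terminals*. The number of sites in the cell is

$$N_n=\binom dk+\binom d{k-1}\frac{d^n-1}{d-1}.\tag{1}$$

## IV. General properties and results

Let $R_n$ be the mean number of nonterminal sites connected to a terminal in a cell of height $n$. Since $R_{n+1}\le dR_n+\binom d{k-1}$, the order parameter exists and satisfies, for every $n$,

$$M_\infty=\lim_{j\to\infty}\frac{R_j}{N_j}\le K(1+R_n)\,d^{-n}.\tag{2}$$

The fractal exponent is $\psi=\liminf\ln R_n/\ln N_n$. The thresholds $p^l$ and $p^u$ mark the onset of $\psi>0$ and of $M_\infty>0$, respectively. For link and triangle percolation, Ref. [3] counts the cluster only when all terminals are connected. This gives the same $M_\infty$, because that event has probability tending to one whenever $M_\infty>0$.

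Table I summarizes the results. The precise statements for $k$-face percolation are as follows.

**Codimension one.** For every $d\ge3$ we have $0<p^u<1$ and $\psi(p^u)<1$. There are a constant $C_d>0$ and an even integer $m_d\ge2$ such that, as $\varepsilon=p-p^u\downarrow0$,

$$\ln M_\infty\sim-C_d\,\varepsilon^{-\sigma},\qquad\sigma=1-1/m_d.\tag{3}$$

Whenever $m_d=2$, the stronger estimate

$$M_\infty\asymp\exp\!\left(-C_d/\sqrt\varepsilon\right)\tag{4}$$

holds. We prove that $m_3=2$. We do not determine $m_d$ for $d\ge4$. As $d\to\infty$,

$$p^u\sim\frac1{\sqrt{2ed}}.\tag{5}$$

**Codimension two.** For every $d\ge3$ we have $p^u=0$ and, as $p\downarrow0$,

$$\ln M_\infty=-\frac{\ln(d/2)}{2p}+O\!\left(\ln\frac1p\right).\tag{6}$$

**Codimension $c\ge3$.** For every $d>c$ we have $p^u=0$ and, as $p\downarrow0$,

$$M_\infty\asymp p^{\beta},\qquad\beta=1+\frac{2\ln(d/c)}{\ln(c-1)}.\tag{7}$$

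*Table I. The $2d$ percolation problems for $d\ge3$.*

| Problem | Section | $p^l$ | $p^u$ | Behavior at $p^u$ |
|---|---|---|---|---|
| $k$-face, $c=0$ | (C1) | $1/d$ | $1$ | jump |
| $k$-face, $c=1$ | (A1)–(A5), (C2) | $0$ | in $(0,1)$ | infinite order |
| $k$-face, $c=2$ | (B3) | $0$ | $0$ | Eq. (6) |
| $k$-face, $c\ge3$ | (B4) | $0$ | $0$ | power law |
| upper, $c=0$ | (C1) | $1/d$ | $1$ | jump |
| upper, $c\ge1$ | (C1), (C2) | $0$ | $1$ | jump |

## V. Topological percolation in codimension one

Here $k=d-1$, so the facets are open or closed. A cell has $d$ terminals, terminal $i$ being the base without position $i$. Terminal $i$ of child $i$ is terminal $i$ of the parent. For $j\ne i$, terminal $j$ of child $i$ is terminal $i$ of child $j$.

### (A1) The RG map

The open facets of a cell partition its terminals into connected blocks. Let $\mu_n$ be the law of this partition at height $n$. Write $\mathbf 0$ for the partition into singletons and $\mathbf 1$ for the partition with one block. Then

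$$\mu_{n+1}=F_p(\mu_n)=p\,\delta_{\mathbf 1}+q\,Q(\mu_n),\qquad\mu_{-1}=\delta_{\mathbf 0},\tag{8}$$

where the polynomial map $Q$ gives the law obtained by gluing $d$ independent children.

A *cover* is a pair $(\pi,\pi')$ in which $\pi'$ merges two blocks of $\pi$. The vectors $\delta_{\pi'}-\delta_\pi$ span the space $V$ of signed measures of mass zero, and they generate a cone $\mathcal C$. We write $\mu\le\nu$ if $\nu-\mu\in\mathcal C$. A linear functional that is positive on all generators, such as minus the mean number of blocks, is comparable to the norm on $\mathcal C$.

Merging two blocks in one child either leaves the parent's partition unchanged or merges two of its blocks. The derivative $DF_p(\mu)$ therefore acts on the generators through a nonnegative matrix $L$ indexed by covers. An entry of $L$ is the probability, summed over the $d$ children, that one cover in that child produces another in the parent.

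Integrating along segments shows that $F_p$ preserves the order. It also increases with $p$. Hence $\mu_n$ increases to a fixed point $\mu_\infty$, and

$$\sum_n\|\mu_{n+1}-\mu_n\|\le K\quad\text{uniformly in }p.\tag{9}$$

We also have a *comparison principle*: if a law $\nu$ satisfies $F_p(\nu)\le\nu$, then $\mu_n\le\nu$ for all $n$.

Let $\eta_n=1-\mu_n(\mathbf 1)$, and let $\eta_n^{(i)}$ be the probability that terminal $i$ is a singleton. Suppose that all children other than $i$ carry $\mathbf 1$. Since $d\ge3$, the other terminals of the parent then lie in one block of size at least two. Terminal $i$ belongs to that block unless it is a singleton in child $i$ and the base is closed. Thus

$$\eta^{(i)}_{n+1}\le q\,\eta^{(i)}_n+d^2\eta_n^2,\qquad\eta_{n+1}\le\sum_i\eta^{(i)}_n+d^2\eta_n^2.\tag{10}$$

For $p\ge p_0>0$, the quantity $\Lambda=\sum_i\eta^{(i)}+p_0\eta/2$ obeys $\Lambda_{n+1}\le(1-p_0/2)\Lambda_n+O(\Lambda_n^2)$. So $\delta_{\mathbf 1}$ attracts a neighborhood exponentially fast, uniformly in $p\ge p_0$. In particular, the set of $p$ with $\mu_\infty=\delta_{\mathbf 1}$ is open in $(0,1]$.

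This set contains every $p>1-1/d$, because $\eta_{n+1}\le qd\,\eta_n$. It contains no $p\le1/(4d^2)$, because the probability $t_n$ that two given terminals are connected obeys $t_{n+1}\le p+(dt_n)^2$. It is therefore an interval $(p^u,1]$ with $0<p^u<1$. We check in (A3) that this $p^u$ is the threshold for $M_\infty$.

### (A2) Fixed points at the threshold

Put $F=F_{p^u}$. We call a law $\mu_*$ a *bottleneck* if $F(\mu_*)=\mu_*$ and $\mu_*(\mathbf 0)>0$. The laws $\mu_n$ are symmetric under permutations of the terminals, and Harris' inequality gives

$$\mu_n(\mathbf 0)\ge(1-t_n)^{d(d-1)/2}.\tag{11}$$

Every symmetric fixed point of $F$ obeying this bound, other than $\delta_{\mathbf 1}$, is a bottleneck. In particular $\mu_\infty$ at $p=p^u$ is one. We study bottlenecks by the Perron-Frobenius method for monotone maps [18].

*Full support.* Let $[A]$ be the partition consisting of the block $A$ and singletons. In the following constructions the base is closed. If the children in $A$ carry $\mathbf 1$ and the rest carry $\mathbf 0$, the parent carries $[A]$. If each child $j$ carries $[\rho(j)]$, where $\rho(j)$ is the block of $\rho$ containing $j$, the parent carries $\rho$. We call this the *standard assignment* for $\rho$. It follows that $\mu_*$ gives positive weight to every partition.

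*Primitivity of $L$.* By full support, the following transitions have positive weight. Children that are not mentioned carry $\mathbf 0$.

1. Place in child $i$ any cover that merges the blocks of $i$ and $j$, and let child $j$ carry $[ij]$. The result is $(\mathbf 0,[ij])$. In particular, this cover leads to itself.
2. Place $(\mathbf 0,[ij])$ in child $i$, and let children $j$ and $l$ carry $[il]$ and $[jl]$. The result is $(\mathbf 0,[il])$.
3. Let $(\rho,\rho')$ merge $A\ni i$ with $A'\ni j$. Use the standard assignment for $\rho$, except that child $j$ carries $[A'\cup\{i\}]$. If $A=\{i\}$, placing $(\mathbf 0,[ij])$ in child $i$ produces $(\rho,\rho')$. Otherwise, take $i'\in A\setminus\{i\}$ and place $([ii'],[ii'j])$ in child $i$. This last cover merges a singleton, so it is reachable by the previous case.

Thus $L^{n_0}>0$ for some $n_0$. The map $J=DF(\mu_*)$ on $V$ is a quotient of $L$, and the Perron vector of $L$ projects to a vector $v$ in the interior of $\mathcal C$. Hence $J$ has a simple eigenvalue $\lambda>0$ with eigenvector $v$, and all other eigenvalues are smaller in modulus. The left eigenvector $\ell$ is positive on every generator. We normalize $\ell(v)=1$.

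We also obtain a strict form of monotonicity: if $\nu\le\mu_*$ and $\nu\ne\mu_*$, then $\mu_*-F^{n_0}(\nu)$ is interior to $\mathcal C$. Indeed $\nu\le\mu_*-s(\mu_*-\nu)$ for small $s>0$, and $F^{n_0}$ sends the latter law to $\mu_*-sJ^{n_0}(\mu_*-\nu)+O(s^2)$.

*The eigenvalue is one.* Suppose $\lambda\ne1$. For $\nu=\mu_*+sv$ with small $s$ of a suitable sign, $\nu-F(\nu)$ is interior to $\mathcal C$. Then $F_p(\nu)\le\nu$ for some $p>p^u$, which contradicts the comparison principle.

*The curve of fixed points.* Let $g=\partial_pF_p(\mu_*)=(\delta_{\mathbf 1}-\mu_*)/(1-p^u)$ and $a=\ell(g)>0$. The map $(y,s)\mapsto(J-I)y+sg$ is an isomorphism from $\ker\ell\times\mathbb R$ to $V$. By the implicit function theorem, the solutions of $F_p(\mu)=\mu$ near $(\mu_*,p^u)$ form an analytic curve $(\mu(x),p(x))$, with $x=\ell(\mu-\mu_*)$ and $\mu'(0)=v$. The comparison principle gives $p(x)\le p^u$.

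The function $p(x)$ is not constant. Otherwise $\mu_*$ would be a nonisolated fixed point of $F$. The nonisolated fixed laws $\nu$ with $\nu(\mathbf 0)\ge\mu_*(\mathbf 0)$ form a compact set, so one of them maximizes $\nu(\mathbf 0)$. It is a bottleneck, and by analyticity its whole curve is fixed by $F$. The tangent of that curve has $v(\mathbf 0)<0$, which contradicts maximality. Therefore

$$p(x)=p^u-Bx^m+O(x^{m+1}),\qquad B>0,\quad m\ge2\text{ even}.\tag{12}$$

Bottlenecks are thus isolated points of a real algebraic set. Such a set has finitely many connected components [19], so there are finitely many bottlenecks.

### (A3) The order parameter

Let $p=p^u+\varepsilon$ with $\varepsilon>0$ small. The orbit slows down near each bottleneck, as in intermittency [20], and sites are lost at a fixed rate during the delay. This is the mechanism of Ref. [6], which we now establish for the full map.

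*Local dynamics.* Fix a bottleneck, and choose a norm in which $J$ contracts $\ker\ell$. Near $\mu_*$ write $\mu_n=\mu(x_n)+y_n$ with $\ell(y_n)=0$. Let $U$ be the window $|x|,\|y\|<\delta$, where $\delta$ is small and fixed. Put $h(x)=p-p(x)\ge\varepsilon$ and $h_n=h(x_n)$. In $U$,

$$\mu_{n+1}=\mu(x_n)+J(x_n)y_n+h_ng(x_n)+O(\|y_n\|^2+h_n^2),\tag{13}$$

where $J(x)$ and $g(x)$ are the derivatives in $\mu$ and $p$ along the curve. Hence

$$\mu_{n+1}-\mu_n=(J-I)y_n+h_ng+O\big((\delta+\varepsilon)(\|y_n\|+h_n)\big).$$

This vector lies in $\mathcal C$, so its norm is at most $K$ times its $\ell$-value. Since $J-I$ maps $\ker\ell$ invertibly to itself, we get $\|y_n\|\le Kh_n$. Equation (13) now gives

$$\begin{aligned}x_{n+1}-x_n&=ah_n\,[1+O(|x_n|+\varepsilon)],\\ y_{n+1}&=Jy_n+h_n(g-av)+O\big((|x_n|+\varepsilon)h_n\big).\end{aligned}\tag{14}$$

Because $h_n=O(\varepsilon+\delta^2)$, the orbit can leave $U$ only through $x\ge\delta$. It never returns, since $x_n$ increases.

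*Every bottleneck is crossed.* Let $n$ be the first time at which $\mu_n\le\mu_*$ fails. Strict monotonicity applied to $\delta_{\mathbf 0}$ gives $n\ge n_0$ for small $\varepsilon$. Any limit point $\nu$ of $\mu_{n-n_0}$ as $\varepsilon\downarrow0$ satisfies $\nu\le\mu_*$, while $\mu_*-F^{n_0}(\nu)$ is not interior to $\mathcal C$. So $\nu=\mu_*$.

The orbit therefore enters $U$, at a first time $n_1$ with $\limsup x_{n_1}\le0$. If $x_{n_1}\to0$ along a subsequence, the bound $\|y\|\le Kh$ gives $\mu_{n_1}\to\mu_*$. A limit point $\nu\notin U$ of $\mu_{n_1-1}$ then has $\nu\le\mu_*$ and $F(\nu)=\mu_*$, which strict monotonicity forbids. Thus the orbit runs through $U$ from $x\le-\kappa$ to $x\ge\delta$.

*Crossing time.* Sums below run over the $\mathcal N$ steps spent in $U$. By Eq. (14), $\sum h_n=O(1)$ and

$$\int_{x_n}^{x_{n+1}}\frac{dx}{ah(x)}=1+O(|x_n|+\varepsilon).$$

For each fixed $\delta'>0$, only a bounded number of these steps have $|x_n|>\delta'$. Consequently

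$$\mathcal N\sim\int_{-\infty}^{\infty}\frac{dx}{a(\varepsilon+Bx^m)}=\frac{2\pi\,\varepsilon^{-(1-1/m)}}{m\sin(\pi/m)\,aB^{1/m}}.\tag{15}$$

The symmetric laws obeying Eq. (11) form a compact set. Outside the windows and a neighborhood of $\delta_{\mathbf 1}$, this set contains no fixed point of $F$, so each step taken there has length at least $\kappa$. By Eq. (9), the number of such steps is bounded.

*Loss of sites.* Choose a uniform facet of the last generation and a uniform site in it, and follow the nested cells containing that facet. At each height, record the partition and the block connected to the chosen site. This gives a Markov chain on marked partitions, killed when the site reaches no terminal. Its transition matrix $P(\mu_n,p)$ has polynomial entries. Each nonterminal site lies in exactly two facets of the last generation, and each terminal in one. The probability of surviving $n$ steps is therefore $(2R_n+d)/d^{n+1}$, which tends to $M_\infty$.

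A step is survived with probability at least $1/d$, since the current cell may be child $i$ with $i$ marked. It is also survived with probability at least $1-d\eta_n$, since it suffices that the other children carry $\mathbf 1$. Hence $M_\infty>0$ for $p>p^u$, and the steps outside the windows contribute a factor bounded away from zero.

At a bottleneck, $P$ is primitive. Every state leads to $\mathbf 1$ by opening the base. The state $\mathbf 1$, placed in child $i$ with the standard assignment for $\rho$ elsewhere, leads to $\rho$ with $\rho(i)$ marked. A marked singleton can be killed, so the Perron root $r$ of $P$ is less than one. At $p=p^u$ this gives $\psi=1+\ln r/\ln d<1$, with $r$ taken at $\mu_\infty$. By monotonicity in $p$, we have $M_\infty=0$ for $p\le p^u$.

Let $r(x)$ and $f(x)>0$ be the Perron root and right eigenvector of $P(\mu(x),p(x))$. Both are analytic. In $U$ we have, componentwise,

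$$P(\mu_n,p)f(x_{n+1})=r(x_n)\,[1+O(h_n)]\,f(x_n).$$

Since $\sum h_n=O(1)$, it follows that

$$M_\infty\asymp\prod_{\text{bottlenecks}}\ \prod_{n:\,\mu_n\in U}r(x_n).\tag{16}$$

The logarithm of each inner product is asymptotic to $\mathcal N\ln r$. This proves Eq. (3), where $m_d$ is the largest of the integers $m$ and

$$C_d=\sum_{\text{bottlenecks with }m=m_d}\frac{2\pi\,|\ln r|}{m\sin(\pi/m)\,aB^{1/m}}.\tag{17}$$

*The case $m=2$.* Now $h\asymp\varepsilon+x^2$. Put $e_n=y_n/h_n-(I-J)^{-1}(g-av)$, the inverse being taken on $\ker\ell$. Equation (14) gives $\|e_{n+1}\|\le\theta\|e_n\|+K(|x_n|+\varepsilon)$ with $\theta<1$, and so $\sum\|e_n\|^2=O(1)$. Applying $\ell$ to Eq. (13) and keeping one more order, we find a constant $\gamma$ such that

$$\int_{x_n}^{x_{n+1}}\frac{dx}{ah}=1+\gamma x_n+O(h_n+\|e_n\|^2),\qquad\int_{x_n}^{x_{n+1}}\frac{x\,dx}{ah}=x_n+O(h_n).$$

Moreover, for some constant $B'$,

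$$\frac1h=\frac1{\varepsilon+Bx^2}-\frac{B'x^3}{(\varepsilon+Bx^2)^2}+O(1).$$

Odd terms cancel on $[-\kappa,\kappa]$. Summing over the window therefore gives $\sum x_n=O(1)$ and $\mathcal N=\pi/(a\sqrt{B\varepsilon})+O(1)$. Thus $\prod r(x_n)\asymp r^{\mathcal N}$, which proves Eq. (4).

### (A4) Triangle percolation in $d=3$

By (A3), every bottleneck is a limit of symmetric laws. Its curve $\mu(x)$ is then symmetric by uniqueness. For $d=3$, a symmetric law is determined by the pair probability $t$ and by $T=\mu(\mathbf 1)$. In these variables the recursion of Ref. [3] reads

$$t'=p+q\,(t^2+t^3-tT^2),\qquad T'=p+q\,(3Tt^2-2T^3).\tag{18}$$

Take $p=2/7$ and the law $\nu$ with $(t,T)=(3/5,1/2)$. Its image has $(t',T')=(59/100,69/140)$. The weight of $\mathbf 1$ has decreased, and the weight $1-3t+2T$ of $\mathbf 0$ has increased. Hence $F_p(\nu)\le\nu$, and $z=p^u/(1-p^u)\ge2/5$.

At a fixed point of $F$, Eqs. (18) give

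$$T^2=t^2+t-1+z\,\frac{1-t}t,\qquad\frac zT=z\,\frac{2-t}t-(1-t)^2.$$

In particular $t$ determines $T$. Eliminating $T$ and setting $t=1/(1+\xi)$, we obtain

$$\big[1-\xi-\xi^2+z\xi(1+\xi)^2\big]\big[z(1+2\xi)(1+\xi)^2-\xi^2\big]^2-z^2(1+\xi)^6=0.\tag{19}$$

The left side equals $\xi\sum_{i=0}^8A_i\xi^i$, where

$$\begin{aligned}
A_0&=z^3+z^2,&A_1&=2z(5z^2+z-1),\\
A_2&=43z^3-12z^2-6z,&A_3&=(2z-1)(52z^2-2z-1),\\
A_4&=155z^3-99z^2+15z-1,&A_5&=146z^3-90z^2+16z-1,\\
A_6&=z(5z-1)(17z-5),&A_7&=4z^2(7z-2),\qquad A_8=4z^3.
\end{aligned}$$

For $z\ge2/5$, all coefficients other than $A_2,A_3,A_4$ are positive. For $A_5$, note that it equals $0.344$ at $z=2/5$ and increases from there. If $z\le1/2$ then $A_3\le0$. If $z\ge1/2$ then $A_4\ge9/8$. In either case the sequence has at most two sign changes. By Descartes' rule, Eq. (19) has at most two positive roots, counted with multiplicity.

Along the curve through a bottleneck we have $dt/dx>0$ at $x=0$, because $v$ is interior to $\mathcal C$. Meanwhile $p$ changes only by $O(x^m)$. Each bottleneck therefore gives its own positive root, of multiplicity at least $m\ge2$. It follows that there is exactly one bottleneck, and that $m_3=2$. Thus

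$$M_\infty\asymp\exp\!\left(-\frac{C_3}{\sqrt{p-p^u}}\right),\qquad C_3=\frac{\pi|\ln r|}{a\sqrt B}.$$

The Appendix makes $a$, $B$ and $r$ explicit and gives $C_3\approx0.36$.

### (A5) The threshold in high dimension

Put $p=\alpha/\sqrt d$ with $\alpha$ fixed. In this subsection all estimates are uniform in $d$ and, unless stated otherwise, in $n$. The function $xe^{-x^2}$ attains its maximum $(2e)^{-1/2}$ at $x_*=2^{-1/2}$.

The *core* of a cell is the set of terminals connected to an open child facet without using the base. Any two child facets share a site, so the core lies in one block. At height $n$, let $Y_n$ be its size and $s_n=\mathbb EY_n/d$. Let $u_n$ be the probability that terminals 1 and 2 are connected without the base. Let $w_n$ be the probability that they are connected without the base and without any child facet. All these quantities vanish at $n=0$.

*Lower bound.* Let $\alpha<(2e)^{-1/2}$. For large $d$ we show by induction that

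$$\sqrt d\,s_n\le x_*,\quad w_n\le Kd^{-2},\quad u_n\le s_n^2+Kd^{-3/2},\quad\operatorname{Var}Y_n\le K\sqrt d.\tag{20}$$

Assume Eq. (20) at height $n$, so that $du_n\le2/3$. A self-avoiding path that avoids the base and the child facets splits into maximal segments, each inside one child cell. By the BK inequality each segment costs a factor $u_n$, and there are at most $d$ choices for its end.

Hence $w_{n+1}\le3u_n^2$. Likewise, terminal 1 reaches a given child facet $j\ne1$ by such a path with probability at most $3u_n\le2/d$. In particular $s_{n+1}\le3p$.

Suppose that terminals 1 and 2 are both in the core, and take such a path from each to an open child facet. Either the paths share a facet, or they are disjoint and end at different child facets, or they are disjoint and end at the same one. These cases have probability at most $w_{n+1}$, $s_{n+1}^2$ and $8p/d$. Also, two terminals connected without the base are both in the core unless the event defining $w_{n+1}$ occurs. This gives the last three bounds of Eq. (20) at height $n+1$, with an absolute constant $K$.

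For the first bound, define a *chain* to be a sequence of distinct children that ends at an open child facet. In every earlier child, the entry terminal and the terminal shared with the next child must lie in that child's core. Let $\varphi\le s_{n+1}$ be the probability that a chain starts at terminal 1.

A segment whose ends are not both in its child's core costs a factor $w_n$. Paths containing such a segment contribute at most $p\sum_ll\,d^lw_nu_n^{l-1}=O(p/d)$ to $s_{n+1}$. Every other path yields a chain after loops are erased. So $s_{n+1}\le\varphi+O(p/d)$.

For $j\ne1$, consider the event that a chain starts in child $j$, at the site shared with child 1, and avoids child 1. By symmetry its probability is at most $\varphi$. These events are increasing and independent of child 1, so Harris' inequality gives

$$\varphi\le p+\mathbb E\Big[\frac{Y_n}d\big(1-(1-\varphi)^{Y_n}\big)\Big].$$

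By Eq. (20), $Y_n/\sqrt d$ has mean at most $x_*$ and vanishing variance. Thus $\xi=\sqrt d\,\varphi\le3\alpha$ satisfies

$$\xi-x_*(1-e^{-x_*\xi})\le\alpha+o(1).$$

The left side increases strictly with $\xi$, and at $\xi=x_*$ it equals $(2e)^{-1/2}>\alpha$. So $\xi\le x_*-\kappa$, which closes the induction. Since $t_n\le p+u_n$ stays away from one, $p\le p^u$.

*Upper bound.* Let $\alpha>(2e)^{-1/2}$. Put $\xi_1=\alpha$, and let $\xi_{n+1}$ be the positive solution of

$$\xi_{n+1}=\alpha+\xi_n\big(1-e^{-\xi_n\xi_{n+1}}\big).\tag{21}$$

This sequence increases. It diverges, because a finite limit would satisfy $\alpha=\xi e^{-\xi^2}$. We claim that, for each fixed $n$, $Y_n\ge(\xi_n-o(1))\sqrt d$ with probability tending to one.

For $n=1$ this is the law of large numbers for the open child facets. Assume the claim for $n$, and take $x<x'<\xi_n$. All but $o(d)$ children have a closed base and a core of size at least $x'\sqrt d$. Given its size, a core is a uniform subset of the terminals. By binomial tail bounds, these cores can be coupled so that, with probability tending to one, they all contain independent random sets in which each terminal is present independently with probability $x/\sqrt d$.

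Join two of these children when their shared site lies in both sets. This is an Erdős-Rényi graph of mean degree $x^2+o(1)$. Independently, each child's set meets an open child facet with probability $1-e^{-\alpha x}+o(1)$. The empirical law of bounded neighborhoods in this graph converges in probability to that of a Poisson branching process [21]. Hence a fraction at least $\theta-o(1)$ of the children is linked to an open child facet, where $\theta=1-e^{-\alpha x-x^2\theta}$.

Each of these sets contains a terminal of the parent independently with probability $x/\sqrt d$. Therefore $Y_{n+1}\ge(\alpha+x\theta-o(1))\sqrt d$. Letting $x\uparrow\xi_n$ proves the claim.

Now let $Y=\lim_nY_n$ and $s=\mathbb EY/d$. By the claim, $pY\to\infty$ in probability. Terminal 1 is in the core if child facet 1 is open, or if the core of child 1 contains it and meets another open child facet. Thus $s\ge p+q\,\mathbb E[(Y/d)(1-q^{Y-1})]$, which rearranges to

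$$\alpha^2(1-s)\le\mathbb E\big[pYq^Y\big]\le\mathbb E\,e^{-pY/2}.\tag{22}$$

So $s\ge3/4$ for large $d$. Condition on the states of the child facets, and suppose that facet $j$ is open. Each other terminal $i$ is in the core if the core of child $i$ contains its terminals $i$ and $j$. These events are independent, with probability at least $2s-1\ge1/2$. Hence

$$\mathbb E\,e^{-pY/2}\le q^d+\Big(\frac{1+e^{-p/2}}2\Big)^d\le2e^{-\kappa\sqrt d}.$$

By Eq. (22), $\eta_\infty\le d(1-s)\le Kd\,e^{-\kappa\sqrt d}$. At a fixed point, however, Eq. (10) forces either $\eta_\infty=0$ or $\eta_\infty\ge p/(2d^3)$. So $\eta_\infty=0$ and $p>p^u$ for large $d$. This proves Eq. (5).

## VI. Topological percolation in higher codimension

Let $c\ge2$ and $b=c-1$. We derive an upper and a lower bound on $M_\infty$, and then show that they match.

### (B1) Upper bound

A self-avoiding path in a cell is *inner* if it uses no $k$-face of the base and has no terminal as an intermediate site. Let $u_n^{(j)}$ be the probability that an inner path joins two given terminals that differ in $j$ nodes, and let $u_n=\max_ju_n^{(j)}$. Let $X_n$ be the mean number of nonterminal sites joined to a given terminal by an inner path. Then $u_0=X_0=0$ and $R_n\le KX_n$.

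In a cell of height $n+1$, cut an inner path at the sites of the first $d$-simplex $\Delta$. Each piece is either a single $k$-face of $\Delta$ or an inner path of a child. A piece with given ends exists with probability at most $p+du_n$. Different pieces use disjoint faces, and the number of possible sequences of cut sites is bounded.

A path of one piece between terminals differing in $j$ nodes lies in one of the $c-j$ children that contain both. The BK inequality therefore gives

$$u^{(j)}_{n+1}\le(c-j)\,u^{(j)}_n+K(p+u_n)^2.\tag{23}$$

A path counted by $X_{n+1}$ either is inner in one of the $c$ children containing its terminal, or begins with a piece leading to a new site of $\Delta$. In the second case it ends in $\Delta$ or with an inner path of a child. Hence $X_{n+1}\le cX_n+K(p+u_n)(1+X_n)$. Iterating and using Eq. (2), we obtain

$$M_\infty\le Kd^{-n}+K\Big(\frac cd\Big)^n\Big[\sum_{i<n}\frac{p+u_i}{c^i}\Big]\exp\Big[K\sum_{i<n}(p+u_i)\Big].\tag{24}$$

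### (B2) Lower bound

In a complex of height $H$, a node of generation $j\ge1$ has *age* $H-j$. The age of a face is that of its youngest node. A node *follows* a face $f$ if it is attached to a facet that contains $f$ and whose other nodes are all younger than those of $f$. A node follows at most one face of each dimension.

Let $f$ be a $k$-face with youngest node $y$, and let $o$ be another of its nodes. We build a network joining the sites $f\setminus\{y\}$ and $f\setminus\{o\}$. It consists of $f$ itself, in parallel with one branch for each follower $y'$ of $f$. That branch passes through the site $(f\setminus\{o,y\})\cup\{y'\}$. It consists of the networks of the two faces $(f\setminus\{y\})\cup\{y'\}$ and $(f\setminus\{o\})\cup\{y'\}$, built recursively and placed in series.

The youngest node of each face determines the face from which it was derived. No face is therefore used twice, and the branches are independent.

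The face $f$ is born in $c$ facets. A follower is attached to a descendant of one of them in which all $b$ other positions have been renewed. The number $\nu_j$ of followers born $j$ generations after $f$ is thus $c$ times the number of surjections from a set of size $j-1$ onto a set of size $b$. For $j>b$ we have $\nu_j\ge b^{j-1-b}$, and $\nu_j=2$ when $c=2$. The probability $z_n$ that the network of a face of age $n$ joins its two sites obeys

$$1-z_n=q\prod_{j=b+1}^n\big(1-z_{n-j}^2\big)^{\nu_j}.\tag{25}$$

Given a nonterminal site, replace its youngest node by a node, not already in the site, of the facet to which that youngest node was attached. The two sites are the ends of one of these networks, and the new site is older. Repeating this leads to a terminal. By Harris' inequality, a site of age $n$ is connected to a terminal with probability at least $\prod_{j\ge n}z_j$.

There are at least $d^{H-n-1}$ sites of age $n$. For $n>c$, each has at least $c^{n-1-c}$ followers in the last generation. Each follower supplies a distinct site, which is joined to the old one by a single $k$-face. Harris' inequality again gives

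$$M_\infty\ge\kappa\,p\,\Big(\frac cd\Big)^n\prod_{j\ge n}z_j.\tag{26}$$

Since $z_j\ge p$, Eq. (25) shows that $1-z_j$ decays at least exponentially. The product is positive for all $p>0$, so $p^u=0$.

### (B3) Codimension two

Consider a sequence with $\omega_0=p$ and $\omega_{n+1}=\omega_n+2\omega_n^2+O(\omega_n^3)$. Let $n_*$ be the time at which it first exceeds a small constant $\delta$. Before that time $\ln(\omega_{n+1}/\omega_n)\ge\omega_n$ and $1/\omega_{n+1}=1/\omega_n-2+O(\omega_n)$. Summing these relations gives

$$\sum_{n<n_*}\omega_n=O\Big(\ln\frac1p\Big),\qquad n_*=\frac1{2p}+O\Big(\ln\frac1p\Big).\tag{27}$$

For the upper bound put $w_n=p+2u^{(1)}_n$, which increases with $n$. While $w_n$ is small, induction in Eq. (23) gives $u^{(2)}_n\le Kw_n^2$. (This quantity is absent if $k=1$.)

A $k$-face of $\Delta$ that contains the new node lies in two children. A piece between two sites of such a face therefore has probability at most $w_n$. Any other piece ending at a new site has probability $O(w_n^2)$. For two terminals differing in one node, exactly one new site of $\Delta$ differs from each of them in one node. Hence $u^{(1)}_{n+1}\le u^{(1)}_n+w_n^2+Kw_n^3$, and so

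$$w_{n+1}\le w_n+2w_n^2+Kw_n^3.$$

Thus $w_n$ is dominated by a sequence of the above type. Equations (24) and (27) give $M_\infty\le p^{-K}(2/d)^{1/(2p)}$.

For the lower bound, Eq. (25) becomes $1-z_{n+1}=(1-z_n)(1-z_{n-1}^2)^2$, with $z_0=z_1=p$. So $z_{n+1}=z_n+2z_n^2+O(z_n^3)$ for $n\ge1$, and Eq. (27) applies. Once $z_n\ge\delta$, the quantity $1-z_j$ decays at a rate independent of $p$, and $\prod_{j\ge n}z_j\ge\kappa$. Equation (26) gives $M_\infty\ge p^K(2/d)^{1/(2p)}$. This proves Eq. (6).

### (B4) Codimension three or more

Now $b\ge2$, and Eq. (23) gives $u_{n+1}\le bu_n+K_0(p^2+u_n^2)$ for a constant $K_0$. For $U_n=u_n/(p^2b^n)$ this reads

$$U_{n+1}\le U_n+K_0b^{-n-1}+K_0U_n^2\,p^2b^{n-1}.$$

Let $n_*$ be the largest $n$ with $p^2b^n\le1/(4K_0^2)$. By induction, $U_n\le2K_0$ for $n\le n_*$. Since $b<c$, it follows that

$$\sum_{i<n_*}(p+u_i)=O(1),\qquad\sum_{i<n_*}\frac{p+u_i}{c^i}=O(p).$$

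Also $pc^{n_*}\ge1$ for small $p$. Equation (24) therefore gives $M_\infty\le Kp\,(c/d)^{n_*}$.

Conversely, Eq. (25) gives $1-z_j\le\exp(-p^2b^{j-1-b})$ for $j>b$. Hence $\prod_{j\ge n_*}z_j\ge\kappa$, and Eq. (26) gives $M_\infty\ge\kappa p\,(c/d)^{n_*}$. As $b^{n_*}\asymp p^{-2}$, this proves Eq. (7).

## VII. The remaining percolation problems

### (C1) Transitions at $p^u=1$

For $k=d$, both problems are percolation on a tree, as in Ref. [3]. We have $R_{n+1}=pd\,(1+R_n)$, so $p^l=1/d$ and $p^u=1$.

In upper percolation we declare the terminals intact. The subcell with base $12\cdots d$ contains no initial node. With probability $q^{\binom dk}$ all its terminals are removed, and its interior is cut off. Hence

$$R_{n+d}\le\Big(d^d-q^{\binom dk}\Big)R_n+K.$$

So $M_\infty=0$ for $p<1$, while $M_\infty=1$ at $p=1$.

### (C2) Lower thresholds

The following argument applies to both families. If $c\ge2$, a terminal shares a $k$-face with at least $c^{n-1}$ nonterminal sites, so $R_n\ge pc^{n-1}$.

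If $c=1$, terminal 1 lies in each facet $1^j$, and terminal 2 of that facet is a terminal of the cell with base $1^j2$. These cells have disjoint interiors. With $X_n$ defined as in (B1),

$$X_n\ge p\sum_{j=1}^{n-1}\big(1+X_{n-1-j}\big).$$

This forces exponential growth for every $p>0$. Thus $p^l=0$ whenever $c\ge1$.

## VIII. Comparison between dimensions and codimensions

The regimes reflect the number of $d$-simplices that contain a $k$-face of age $n$.

- For $c=1$ this number is bounded. Connection probabilities can settle below one, and the threshold is positive. The fully connected state is strictly attracting for every $p>0$ when $d\ge3$, which forces the bottleneck. The argument for Eq. (10) fails at $d=2$, where the transition is discontinuous [2].
- For $c=2$ it grows linearly, and the sites of a face become connected at age about $1/(2p)$. The exponential law known for the planar Apollonian network [12] is the case $d=3$ of Eq. (6).
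- For $c\ge3$ it grows like $(c-1)^n$, and the corresponding age is only $2\ln(1/p)/\ln(c-1)$. The essential singularity is replaced by a power law.

Link percolation itself therefore changes type between $d=3$ and $d=4$. Its exponent differs from that of an uncorrelated network with the same degrees. For $d=4$, Eq. (7) gives $\beta\approx1.83$. The degree exponent is $\gamma=1+\ln4/\ln3$, for which the uncorrelated value $1/(3-\gamma)$ [22] is about $1.35$.

## IX. Conclusions

We have determined the type of transition for all $2d$ topological percolation problems on the Apollonian hyperbolic complexes, in every dimension $d\ge3$. The BKT law observed in Ref. [3] holds with $\sigma=1/2$ exactly, up to a bounded factor. It is the first of an infinite family of infinite-order transitions, whose thresholds decrease as $(2ed)^{-1/2}$. In higher codimension we obtained the exact exponential rate for $c=2$ and the exact critical exponent for $c\ge3$.

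The main question left open is the value of $\sigma$ in codimension one for $d\ge4$. We have shown that it belongs to $\{1/2,3/4,5/6,\dots\}$. It equals $1/2$ unless $\ell(D^2F(v,v))$ vanishes at some bottleneck. We expect that this never happens, but we have proved it only for $d=3$.

## Appendix: the constant $C_3$

Let $S=t-T$ and $W=1-3t+2T$. Up to symmetry there are four marked partitions. In order, they are the full block, a marked pair, a marked singleton beside a pair, and a marked singleton in $\mathbf 0$.

Suppose that the two inner terminals of a child are joined. The other two children then connect them to both of their outer terminals with probability $f_1=t^2+2ST$, and to exactly one with probability $f_2=2t(S+W)+4S^2$. Put also $f_3=T(1-t)+S(1+t)$.

We list the five partitions of each of the other two children and sum over the three positions of the marked child. With the base closed, the transition weights are

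$$\mathbf G=\begin{pmatrix}
3f_1&3f_2&3S^2&3(1-f_1-f_2-S^2)\\
2Tt&f_1+2f_3&2St&f_2+4S(1-t)+2W\\
2T^2&6TS&f_1+S^2+2S(T+t)&1-f_1+3S^2+2TW+2S(1-t)\\
0&2Tt&t^2&1-t^2+2f_3
\end{pmatrix}.$$

An open base sends every surviving state to the first one. Thus $3r$ is the Perron root of $q\mathbf G+p\,\mathbf G\,(1,1,1,1)^{\top}(1,0,0,0)$.

The constants $a=\ell(g)$ and $B=\ell(D^2F(v,v))/(2a)$ follow from Eq. (18), whose Jacobian is

$$J=q\begin{pmatrix}2t+3t^2-T^2&-2tT\\6tT&3t^2-6T^2\end{pmatrix}.$$

To evaluate these expressions we insert the coordinates reported in Ref. [3], namely $p^u=0.307981$, $T=0.509801$ and $S=0.0934843$. With $v\approx(1,0.9648)$ they give $a\approx0.501$, $B\approx1.132$ and $3r\approx2.821$. Hence $\psi(p^u)\approx0.944$ and $C_3\approx0.36$. None of the proofs depends on these decimal values.
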